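# The accuracy boundary of the dynamic cavity prediction in diluted Ising systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the dynamic cavity method correctly predicts the time-averaged magnetizations of individual spins in a dilute kinetic Ising model. We treat binary couplings in zero field, at large connectivity $c$ and large inverse temperature $\beta$, with a fraction $\epsilon$ of reciprocal links. Below a line in $\epsilon$ we prove that the prediction is accurate from every initial state, for all averaging times beyond order $\ln\ln c$. Above the line it fails for exponentially long times in exponentially many frozen states. The line is $\epsilon\sim\sqrt{\pi/2}\,\ln\beta/\beta$ when $\beta/\ln\beta\ll\sqrt c$, and is of order $c^{-1/2}$ at lower temperatures. The projected cavity equations become unstable well before this line is reached.

## I. Introduction

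The cavity solution of an equilibrium spin system can be tested against the Gibbs measure. For spins with non-symmetric interactions no such reference is available. The dynamic cavity method is exact on locally tree-like networks for a fixed number of time steps [2–4]. A Monte Carlo measurement, however, averages over long times on one finite network, and its outcome may depend on the initial state.

Aurell and Mahmoudi [1] compared such measurements with the projected (time-factorized) cavity equations on partially asymmetric networks. They mapped numerically where the equations converge, found them accurate there, and proposed convergence as a proxy for accuracy. Here we locate the accuracy boundary itself, with proofs on both sides. The accurate side extends far beyond $\epsilon=1/c$, where reciprocal links begin to percolate.

Several other lines of work bear on this question.

- Hatchett *et al.* [4] showed that the order parameter equations have no spin-glass solution at $\epsilon=0$. Neri and Bollé [2] computed the spin-glass bifurcation line of the time-factorized approximation.
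- Matrix-product messages [5,6] improve the numerical solution of the cavity equations. They do not address whether a finite network follows that solution from every initial state.
- Crisanti and Sompolinsky [7] argued from mean-field dynamics that asymmetry suppresses spin-glass freezing at positive temperature.
- The mean number of zero-temperature fixed points and cycles is nevertheless exponentially large under partial symmetry [8,9]. Bastolla and Parisi [10] asked whether such states survive thermal noise.
- For symmetric couplings, states with a gap in the local fields are known to exist [11,12], and Sellke [13] used them to prove slow mixing.

We know of no earlier rigorous determination of the boundary for partially asymmetric networks.

Section II defines the model, and Section III treats the stability of the projected equations. Section IV develops the counting estimates. The main theorem is stated and proved in Section V, with two longer calculations in the appendices. Section VI concludes.

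## II. Parallel dynamics on partially asymmetric networks

We use the ensemble of [1,4]. A link $j\to i$ is present with probability $c/N$. Given this, the reverse link is present with probability $\epsilon+(1-\epsilon)c/N$, where $\epsilon>0$. The couplings are $J_{ji}=s_{ji}/\sqrt c$, with uniform signs that are independent except that $s_{ij}=s_{ji}$ on a reciprocal pair. Put
$$H_i(y)=\sum_j s_{ji}y_j,\qquad b=\frac{\beta}{\sqrt c},\qquad g(K)=\frac1{1+e^{2bK}} .$$
All spins are updated independently, with
$$P\big(\sigma_i(t+1)\ne z\mid\sigma(t)\big)=g\big(zH_i(\sigma(t))\big),\qquad z=\pm1 . \tag{1}$$

We write $\langle y,y'\rangle=N^{-1}\sum_iy_iy_i'$ and $\|y\|^2=\langle y,y\rangle$. The fraction of spins on which two configurations differ is $d(y,y')$. We also set $q_{ts}=\langle\sigma(t),\sigma(s)\rangle$ and $f(q)=\frac2\pi\arcsin q$.

The limit $N\to\infty$ is always taken first, and $o_N(1)$ refers to it. A plain $o(1)$ refers to the subsequent limit $\beta,c\to\infty$, $\epsilon\to0$. "With high probability" (w.h.p.) refers to the network. A property of a finite stretch of trajectory holds *uniformly* if w.h.p. its failure probability is $o_N(1)$, uniformly in the initial state.

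In the proofs we use a Poisson ensemble. For each sign, every ordered pair has a Poisson number of one-way links with mean $(1-\epsilon)c/[2(N-1)]$. Every unordered pair has a Poisson number of reciprocal links with mean $\epsilon c/[2(N-1)]$. The ratio of the original probability to the Poisson one is $1+O(N^{-2})$ for an empty pair and at most $1+O(N^{-1})$ for an occupied pair. It is therefore bounded on networks with at most $2cN$ links, and statements holding w.h.p. carry over.

## III. The dynamic cavity prediction

With independent unbiased initial spins, the dynamic cavity equations give $m_i=0$ at all times. This is also the paramagnetic fixed point of the projected equations. Its mean square error against a Monte Carlo run of length $T$, the measure used in [1], is
$$\mathcal E(T)=\Big\|\frac1T\sum_{t=1}^T\sigma(t)\Big\|^2 .$$

We first find where this fixed point becomes unstable, by a bifurcation analysis of the kind made in [2]. In the projected update, a spin's value $\sigma'$ two steps earlier is drawn from its own message. Input $l$, with message $m_l$, then has mean $\tanh(\operatorname{artanh}m_l+\beta J\sigma')$, where $J$ is the reverse coupling.

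Let $t_l=\tanh b$ for a reciprocal input and $t_l=0$ otherwise. Let $K$ be a sum of independent signs with means $t_l$, and let $K_l$ be this sum without term $l$. The linearized fixed-point equation is $m=\alpha m+\sum_l\chi_lm_l$, where
$$1-\alpha=2Eg(K),\qquad |\chi_l|=(1-t_l^2)\,E[g(K_l-1)-g(K_l+1)] .$$
Independent centered perturbations are thus multiplied in mean square by $\Lambda$, the average of $\sum_l\chi_l^2/(1-\alpha)^2$ over the Poisson degrees.

**Proposition.** Let $\Phi$ be the normal distribution function. If $\beta,c\to\infty$ and $\epsilon\sqrt c\tanh b\to\kappa<\infty$, then $\Lambda\to[\Phi'(\kappa)/(1-\Phi(\kappa))]^2$.

*Proof.* Outside an event of probability $o(c^{-2})$, a node has $c(1+o(1))$ inputs, almost all one-way, and $\sum_l t_l=(\kappa+o(1))\sqrt c$. The central limit theorem then gives $1-\alpha\to2(1-\Phi(\kappa))$.

The differences $g(K-1)-g(K+1)$ are positive, sum to one over each parity class, and concentrate on $|K|=o(\sqrt c)$. The local limit theorem gives $\sqrt c\,|\chi_l|=2(1-t_l^2)\Phi'(\kappa)+o(1)$.

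The exceptional event contributes nothing, because $2Eg(K)\ge(1-t_l)Eg(K_l-1)$ implies $|\chi_l|\le2(1-\alpha)$. ∎

The limit increases with $\kappa$ and crosses one at $\kappa_*\approx0.30$. Stability is therefore lost at $\epsilon\approx\kappa_*/\beta$ for $\beta\ll\sqrt c$, and at $\epsilon\approx\kappa_*/\sqrt c$ for $\beta\gg\sqrt c$.

## IV. Counting configurations and histories

### A. The effect of reciprocal links

Give each node a *pattern* $\omega_i$ from a finite set, for instance its values in several configurations. The empirical distribution $\mu$ of the patterns is their *type*. There are polynomially many types, and we omit such factors.

Mark a link $j\to i$ by $(s_{ji},\omega_j)$. The marked links into a node form a Poisson process of total intensity $c$, with source patterns distributed as $\mu$ up to $O(1/N)$. Each link is reciprocal independently with probability $\epsilon$. For a function $w\ge0$ of this process, define
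$$\|w\|_*^2=E\big(E[w\mid\text{reciprocal links}]\big)^2 .$$

Finner's inequality [14] states that $E\prod_iF_i\le\prod_i(EF_i^2)^{1/2}$ for nonnegative functions of independent variables, provided each variable enters at most two of the functions. Integrating out the one-way links first, we get
$$E\prod_iw_i\le\prod_i\|w_i\|_* \tag{2}$$
whenever $w_i$ depends only on the links into $i$.

Suppose $w$ ignores which links are reciprocal. Expand it in orthogonal polynomials of the Poisson counts $n_m$ of the marks $m$, and let $V_r$ be the squared norm of the part of degree $r$. Conditioning on an $\epsilon$-thinning multiplies $V_r$ by $\epsilon^r$, so
$$\|w\|_*^2=(Ew)^2+\sum_{r\ge1}\epsilon^rV_r,\qquad \sum_{r\geq1}V_r=\operatorname{Var}w,\qquad V_1=\sum_m\frac{\operatorname{Cov}(w,n_m)^2}{En_m}. \tag{3}$$

**Lemma 1.** For bounded weights $w_\omega\ge0$, which may depend on $\mu$,
$$E\sum_{\text{type }\mu}\ \prod_iw_{\omega_i}\le\Big(\sum_\omega\|w_\omega\|_*+o_N(1)\Big)^N .$$

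*Proof.* Apply (2), then enlarge the sum to all assignments of patterns. ∎

Now let the patterns be histories $(\omega_0,\dots,\omega_n)$, and let $P(X)$ be the probability of a trajectory $X$ given its initial state. Under $E_\mu$, a test spin receives links from sources distributed as $\mu$ and draws $\omega_1,\dots,\omega_n$ by rule (1). The next bound is in the spirit of the annealed large deviations of Ben Arous and Guionnet [15].

**Lemma 2.** Let $F\ge0$ be a bounded function of a node's history, its marked links and the type. Then
$$E\sum_{X\text{ of type }\mu}P(X)\prod_iF_i\le\Big(E_\mu\sum_{\omega_0=\pm1}F+2^{n+1}\sqrt\epsilon\,\sup F+o_N(1)\Big)^N .$$

*Proof.* Include the node's transition probabilities in $w_\omega$ and apply Lemma 1. By (3), $\|w\|_*\le Ew+\sqrt\epsilon\,\sup w$. ∎

Under $E_\mu$, any fixed number of the fields $H(t)/\sqrt c$ are asymptotically Gaussian with covariances $q_{ts}$, uniformly in $\mu$. Also $\omega_{t+1}=\operatorname{sgn}H(t)$ with probability $1-o(1)$. Hoeffding's lemma therefore gives
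$$E_\mu\exp\big[\pm\theta\big(\omega_{t+1}\omega_{s+1}-f(q_{ts})\big)\big]\le e^{\theta^2/2}+o(1). \tag{4}$$

### B. Nearly periodic sequences

A *loop* of length $L$ and sign $\varsigma=\pm1$ is a sequence of configurations $Y=(y_0,\dots,y_{L-1})$, closed by $y_L=\varsigma y_0$. Its *margins* and *activity* are
$$K_{t,i}=y_{t+1,i}H_i(y_t),\qquad a(Y)=\frac1N\sum_{t<L}\sum_ig(K_{t,i}).$$
At most $2a(Y)N$ margins are nonpositive. The loop is *$\theta$-orthogonal* if $|\langle y_t,y_s\rangle|\le\theta$ for $0\le s<t<L$.

We will use the following decomposition. If $d(y,y')=\delta$, then $H(y)=U+V$ and $H(y')=U-V$. Here $U$ and $V$ are independent symmetric Poisson walks with variances $c(1-\delta)$ and $c\delta$.

**Lemma 3.** Fix $L$ and $\eta\in(0,1)$. Let $k\ge1$ be an integer and $\gamma=(2k-1)/\sqrt{2\pi c}$, and suppose that
$$\epsilon\le(1-\eta)\pi\gamma,\qquad g(k-1)\ge\gamma^{1-\eta/2}. \tag{5}$$
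There is $\theta>0$ such that, for every constant $A$ and all small enough $\gamma$, w.h.p. every $\theta$-orthogonal loop of length $L$ has $a(Y)>A\gamma^2$.

*Proof.* Take $w_\omega=\prod_tu(\omega_{t+1}H_t)$, where $H_t$ is the field from $y_t$, $u(K)=1$ for $K\ge k$, and $u(K)=\gamma^2$ otherwise. A loop with $a\le A\gamma^2$ has at most $A\gamma^{1+\eta/2}N$ margins below $k$. Its total weight is thus at least $e^{-o(\gamma)N}$.

The local limit theorem gives $P(|H_t|<k)=\gamma(1+o(1))$. By the decomposition above, two such events occur together with probability $O(\gamma^2)$. Hence
$$\sum_\omega Ew_\omega\le P(\text{all }|H_t|\ge k)+O(\gamma^2)=1-L\gamma(1+o(1)).$$

As $\gamma,\theta\to0$, each $w_\omega$ tends to the indicator of an orthant of $L$ independent Gaussians. The central limit theorem for the counts gives $Ew_\omega\to2^{-L}$ and $V_1\to L\frac2\pi4^{-L}$. Marks of vanishing frequency do not contribute to $V_1$, since one added link changes $Ew_\omega$ by $O(c^{-1/2})$.

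By (3), $\|w\|_*\le Ew+(\epsilon V_1+\epsilon^2)/(2Ew)$. So for small $\theta$ and $\gamma$,
$$\sum_\omega\|w_\omega\|_*\le1-L\gamma+\frac{L\epsilon}\pi+\frac{\eta L\gamma}2\le1-\frac{\eta L\gamma}2 .$$
Lemma 1 and Markov's inequality finish the proof. ∎

**Lemma 4.** For each $L$ there are $\theta,\delta_L,A_L>0$ such that the expected number of pairs $(Y,y')$ with the following properties is exponentially small in $N$:

1. $Y$ is a $\theta$-orthogonal loop of length $L$.
2. For some $t$, the distance $\delta=d(y_t,y')$ lies in $[A_L\max(\epsilon^2,1/c),\,\delta_L]$.
3. At most $3\delta^{3/4}N$ of the margins of $Y$ and the numbers $y_{t+1,i}H_i(y')$ are nonpositive.

*Proof.* Add to the pattern the indicator $\iota$ of $y_{t,i}\ne y_i'$. Let $u(K)=1$ for $K>0$ and $u(K)=\delta$ otherwise. With $H'$ the field from $y'$, take
$$w=\delta^\iota\,u(\omega_{t+1}H')\prod_ru(\omega_{r+1}H_r).$$
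Each pair has total weight at least $\delta^{4\delta^{3/4}N}$. Moreover
$$\sum Ew\le P(H_tH'>0)+O(\delta)=1-P(|U|\le|V|)+O(\delta).$$

Since $c\delta\ge1$, the Paley–Zygmund inequality shows that $|V|\ge\sqrt{c\delta}/2$ with probability bounded below. The local limit theorem for $U$ then gives $P(|U|\le|V|)\ge c_1\sqrt\delta$, with $c_1>0$ absolute.

For small $\theta$ and $\delta_L$ we have $Ew\ge\delta^\iota2^{-L-1}$. By (3), replacing $Ew$ by $\|w\|_*$ adds only $O(\epsilon)$ to the sum. The exponent per spin in Lemma 1 is therefore at most
$$-c_1\sqrt\delta+O\big(\epsilon+\delta^{3/4}\ln(1/\delta)\big).$$
This is below $-c_1\sqrt\delta/2$ for large $A_L$ and small $\delta_L$. ∎

## V. Results

**Theorem.** Let $\epsilon_f=\sqrt{\pi/2}\,\ln\beta/\beta$, and fix $\eta\in(0,1)$.

**(a)** For every $\xi>0$ there is $C$ with the following property. If $\beta,c\ge C$ and
$$\epsilon\le\max\Big\{\frac1{\sqrt c},\ (1-\eta)\epsilon_f-\frac2{\sqrt c}\Big\},$$
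then w.h.p. the thermal average of $\mathcal E(T)$ is at most $\xi$, for every initial state and every $T\ge C\ln\ln c$.

**(b)** There are $C,\epsilon_0>0$ with the following property. If $\beta\ge C$ and
$$\max\Big\{(1+\eta)\epsilon_f,\ \frac C{\sqrt c}\Big\}\le\epsilon\le\epsilon_0,$$
then w.h.p. there are $e^{\epsilon N/C}$ disjoint Hamming balls of radius at most $\epsilon^2N$ that trap the dynamics. A trajectory started in one of them stays there for $e^{\epsilon^3N}$ steps with probability $1-o_N(1)$. During this time $\mathcal E(T)\ge1-4\epsilon^2$.

It suffices to take $\eta\le1/8$ and to prove (a) with $2\eta$, and (b) with $8\eta$, in place of $\eta$.

### A. Accuracy below the line

Set
$$k=1+\Big\lfloor(1-\eta)\frac{\sqrt c\,\ln\beta}{2\beta}\Big\rfloor,\qquad\gamma=\frac{2k-1}{\sqrt{2\pi c}},\qquad\ell=\ln\ln\frac1\gamma .$$
Then $\gamma\to0$ and $\ell\le\ln\ln c$. We check (5). The first condition follows from $2k-1\ge\max\{1,(1-\eta)\sqrt c\ln\beta/\beta-1\}$. The second is clear for $k=1$. For $k\ge2$ it follows from $g(k-1)\ge\beta^{\eta-1}/2$ and $\gamma\le\ln\beta/\beta$.

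In the next three lemmas, $\beta$ and $c$ are large enough given the stated constants. A *$\zeta$-return* is a pair of distinct times whose states are within distance $\zeta$. We first show that after a return the overlaps obey the recursion of a fully asymmetric network [16].

**Lemma 5.** For each $\theta'\in(0,1)$ there is $\zeta>0$ such that, for every fixed $A$ and $n\le A\ell$, the following holds uniformly. If $d(\sigma(0),\sigma(r))\le\zeta$ for some $1\le r\le n$, then $|q_{t+1,s+1}-f(q_{ts})|\le\theta'$ for all $t,s<n$.

*Proof.* Use Lemma 2 with
$$F=\zeta^{\,1[\omega_0\ne\omega_r]}\exp\big[\pm\theta'(\omega_{t+1}\omega_{s+1}-f(q_{ts}))\big].$$
We have $2^n\sqrt\epsilon\to0$, so by (4) the base in Lemma 2 is at most $(1+\zeta)e^{\theta'^2/2}+o(1)$. A violating trajectory has $\prod_iF_i\ge\exp N[\theta'^2-\zeta\ln(1/\zeta)]$ for one choice of sign. For small $\zeta$, the mean probability of a violation is thus exponentially small, even after summing over all initial states. ∎

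**Lemma 6.** For each $L$ there are $\theta,A>0$ such that, uniformly and for either sign $\varsigma$, the conditions
$$\varsigma q_{t,t+L}\ge1-\theta,\qquad|q_{t,t+r}|\le\theta\quad(1\le r<L)$$
do not hold for all $t\le A\ell$.

*Proof.* Suppose they do. Put $\Delta_t=d(\sigma(t+L),\varsigma\sigma(t))$, and let $D_j$ be the maximum of $\Delta_t$ over $jL\le t<(j+1)L$. Let $Y_j$ be the loop $(\sigma(jL),\dots,\sigma(jL+L-1))$ with sign $\varsigma$.

Hoeffding's inequality applied to (1) gives, up to errors $\gamma^3$,
$$\Delta_{t+1-L}=\frac1N\sum_ig\big(\varsigma\sigma_i(t+1-L)H_i(\sigma(t))\big)\ge\frac1N\sum_ig\big(|H_i(\sigma(t))|\big),$$
$$\frac1N\sum_ig\big(\sigma_i(t+1)H_i(\sigma(t))\big)\le\frac2N\sum_ig\big(|H_i(\sigma(t))|\big).$$
The first line controls the closing step of $Y_j$. The two lines together control its other steps. Hence
$$a(Y_j)\le2L\max(D_{j-1},D_j)+3L\gamma^3 . \tag{6}$$
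By Lemma 3, one of any two consecutive $D_j$ is at least $\pi^2A_L\gamma^2$, which is at least $A_L\max(\epsilon^2,1/c)$.

For such a $j$ we claim that $\max(D_{j-1},D_{j+1})\ge D_j^{4/5}$. If not, then by (6) each of $Y_j$ and $\varsigma Y_{j+1}$ has at most $5LD_j^{4/5}N\le D_j^{3/4}N$ nonpositive margins, when $\theta$ is small. The largest distance between corresponding configurations of these two loops is $D_j$. This produces a pair excluded by Lemma 4.

Start from such a $j$ in the middle of the interval and move repeatedly to the larger neighbor. The direction never reverses, and each move raises $D$ to at least $D^{4/5}$. After $O(\ell)$ moves $D$ exceeds $\theta/2$, a contradiction. ∎

**Lemma 7.** For all $\zeta,\xi>0$ there is $n_0$ such that, uniformly, a window of $n_0$ steps without a $\zeta$-return has a time average of squared norm at most $\xi$.

This is proved in Appendix A.

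*Proof of (a).* Take an integer $R\ge1/\xi$, and take $\theta\le\xi$ small enough for Lemma 6 for all $L\le R$. Recall that $f$ is odd and increasing, with $f(q)<q$ on $(0,1)$. We can therefore choose $\theta'$ so that every sequence with $|q_{t+1}-f(q_t)|\le\theta'$ has two properties:

- It keeps its sign while $|q_t|\ge1-\theta$.
- Once $|q_t|<1-\theta$, it enters $[-\theta,\theta]$ within a bounded number of steps and stays there.

Take $\zeta$ from Lemma 5 and $n_0$ from Lemma 7. Let $n=\lfloor A\ell\rfloor$ with $A$ large.

After a $\zeta$-return, Lemma 5 says that $t\mapsto q_{t,t+L}$ is such a sequence throughout a window of length $n$. Apply Lemma 6 successively for $L=1,\dots,R$. It follows that after $O(\ell)$ steps, with a constant independent of $A$, all overlaps at lags $1,\dots,R$ stay in $[-\theta,\theta]$ until the window ends. The average of $R$ consecutive states then has squared norm at most $1/R+\theta\le2\xi$.

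Now cut the run into blocks. If the next $n_0$ steps contain no return, they form a block and Lemma 7 applies. Otherwise the block ends $n$ steps after the first time of the return. For large $A$, convexity bounds the squared norm of its average by $3\xi$.

Starting times at which one of the uniform statements fails are made blocks of length one. By the Markov property their expected fraction is $o_N(1)$, whatever $T$ is. The last incomplete block occupies a fraction at most $\xi$ once $T\ge C\ell$. Convexity now bounds the thermal average of $\mathcal E(T)$ by $4\xi+o_N(1)$. Since $\xi$ was arbitrary, (a) follows. ∎

### B. Failure above the line

Now set $k=\lfloor(1-\eta)\epsilon\sqrt{c/2\pi}\rfloor$ and $\Sigma=\eta\epsilon/2\pi$.

**Lemma 8.** If $\epsilon$ is small and $\epsilon\sqrt c$ is large, depending on $\eta$, then w.h.p. there are at least $\frac12e^{\Sigma N}$ configurations $x$ whose margins $K_i=x_iH_i(x)$ satisfy
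$$\#\{i:K_i<k\}\le2\epsilon^{10}N,\qquad\#\{i:K_i\le3k\}\le C'\epsilon N,$$
where $C'$ is an absolute constant.

This is proved in Appendix B. As in [13], the gap in the margins makes such a configuration a trap. Since there is no energy function, we bound the spread of perturbations directly.

*Proof of (b).* Put $\delta=\epsilon^{2+\eta}$ and $m=\eta k/2$. Call node $i$ *shaken* by the pair $(x,y)$ if $|H_i(x)-H_i(y)|>2m$. We claim that w.h.p. no pair with $d(x,y)\le\delta$ shakes more than $\delta N/4$ nodes.

The difference of fields depends only on the set where $x$ and $y$ differ and on the signs of $x$ there. There are at most $\delta^{-2\delta N}$ choices of these, and at most $\delta^{-\delta N}$ sets of $\lceil\delta N/4\rceil$ nodes. For one choice, a given node is shaken with probability
$$p\le2\exp[-tm+2c\delta(\cosh t-1)],\qquad t=\frac{40\ln(1/\delta)}m .$$
For large $C$ we have $m\ge240/\eta$ and $m\ge\eta\epsilon\sqrt c/10$. Hence
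$$c\delta t^2e^t=O\big(\eta^{-2}\epsilon^{\eta/2}\ln^2\epsilon\big)\to0,$$
and $p\le\delta^{32}$. By (2), a given set is entirely shaken with probability at most $p^{\delta N/8}\le\delta^{4\delta N}$. The union bound proves the claim.

Take $x$ from Lemma 8 and any $y$ within distance $\delta$ of it. Since $\epsilon\ge(1+8\eta)\epsilon_f\ge1/\beta$,
$$2b(1-\eta)k\ge(1-\eta)(1-2\eta)(1+8\eta)\ln\beta\ge(1+2\eta)\ln(1/\epsilon).$$
So an unshaken node disagrees with $x$ after the update with probability at most $\epsilon^{1+2\eta}$ if $K_i\ge k$, and at most $\epsilon^{2+4\eta}$ if $K_i>3k$. The expected distance of the next state from $x$ is at most
$$\delta/4+2\epsilon^{10}+C'\epsilon^{2+2\eta}+\epsilon^{2+4\eta}\le\delta/2 .$$
By the Chernoff bound, the ball of radius $\delta N$ is left with probability at most $e^{-\delta N/6}$ per step. This gives the lifetime.

A ball of radius $2\delta N$ contains $e^{o(\epsilon)N}$ points, so $e^{\Sigma N/2}$ of the trapping balls can be chosen disjoint. Inside a ball, the time average has overlap at least $1-2\delta$ with $x$. This gives the bound on $\mathcal E$. ∎

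## VI. Conclusion

The accuracy of the paramagnetic cavity prediction is set by a balance of two terms. Reciprocity raises the entropy of fixed points by $\epsilon/\pi$ per spin, as in the annealed count of [8]. Thermal stability needs a gap of about $\ln\beta/(2\beta)$ in the local fields, and of at least one coupling. Such a gap costs $\sqrt{2/\pi}$ times its width. The theorem shows that no periodic or partially magnetized state spoils the prediction before this balance is reached.

The proxy proposed in [1] is therefore conservative in this regime. For $\beta\ll\sqrt c$ the paramagnetic solution of the projected equations becomes unstable at $\epsilon\approx0.30/\beta$, yet it remains accurate up to $\epsilon\approx1.25\ln\beta/\beta$. The instability in between does not correspond to any persistent magnetization.

The results concern binary couplings in zero field at large $\beta$ and $c$. They do not cover the small connectivities simulated in [1], and they do not rank cavity against mean-field theory, whose paramagnetic prediction is the same. When $\beta/\ln\beta$ is of order $\sqrt c$ or larger, the boundary is fixed only up to a constant factor. Part (b) is proved only for $\epsilon\le\epsilon_0$, and it does not say that a random initial state reaches a trap.

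## Appendix A: Trajectories without returns

We prove Lemma 7, using only $\beta,c\to\infty$ and $\epsilon\to0$. For $M\in[-1,1]^N$ with $\|M\|<1$, define
$$G_i(M)=\operatorname{erf}\frac{H_i(M)}{\sqrt{2c(1-\|M\|^2)}} .$$
We show that suitable averages of states follow $G$, that $G$ has no recurrent magnetized orbit, and that a counterexample to Lemma 7 would produce one.

**Lemma A1.** Fix $\zeta,\xi'>0$. For all large $p$ and any fixed window, the following holds uniformly in the limit considered. Suppose the states at times $r_1,\dots,r_p$ have all pairwise overlaps within $1/p$ of some $q\in[0,1-\zeta]$. Then the averages $M=p^{-1}\sum_a\sigma(r_a)$ and $M^+=p^{-1}\sum_a\sigma(r_a+1)$ satisfy $\|M^+-G(M)\|\le\xi'$.

*Proof.* Use Lemma 2 with $F_i=\exp[(M_i^+-G_i(M))^2/\xi'^2]$. As $p$ grows, the scaled fields of the test spin approach $\sqrt q\,z+\sqrt{1-q}\,z_a$, with $z,z_a$ independent standard Gaussians. Both $M_i^+$ and $G_i(M)$ then approach $\operatorname{erf}\big(\sqrt q\,z/\sqrt{2(1-q)}\big)$ in mean square.

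The base in Lemma 2 is thus at most $2.2$ for large $p$. A violation has $\prod_iF_i\ge e^N$, and $2.2<e$. ∎

**Lemma A2.** For $q_0,\zeta>0$ there is $\xi_1>0$, and for each $T$ there is $\xi'>0$, such that in the limit considered w.h.p. no sequence $M(0),\dots,M(T)$ has all of the following properties:

1. $\|M(0)\|^2\ge q_0$, and $\|M(u)\|^2\le1-\zeta$ for all $u$.
2. $\|M(u+1)-G(M(u))\|\le\xi'$ for all $u<T$.
3. The set $\mathcal U=\{1\le u\le T:\|M(u)-M(0)\|\le\xi_1\}$ has at least $\xi_1^{-2}$ elements and contains a triple $r,\ j,\ r+j$.

*Proof.* W.h.p., for all $M\in[-1,1]^N$ and $V\in[0,1]^N$,
$$\frac1N\sum_i\frac{|H_i(M)|}{\sqrt c}=O\big(\|M\|^{1/2}+c^{-1/2}\big),\qquad\frac1N\sum_i\frac{|H^{\rm rec}_i(M)|}{\sqrt c}=O\big(\sqrt\epsilon+c^{-1/2}\big),$$
$$\frac1N\sum_i\Big|\frac1c\sum_{j\to i\text{ one-way}}V_j-\frac1N\sum_jV_j\Big|=O\big(\epsilon+c^{-1/2}\big).$$
Here $H^{\rm rec}$ is the field from reciprocal links. For entries in $\{0,\pm1\}$, these bounds follow from Bernstein's inequality and a union bound over at most $6^N$ choices of the vector and of the signs of the summands. The general case follows by decomposing into level sets.

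Delete the reciprocal links. Let $\mathcal C(M)$ be the vector of mean spins after one update from independent spins with means $M$. The three bounds, with $V_j=1-M_j^2$, and the Berry–Esseen theorem give $\|\mathcal C(M)-G(M)\|=o(1)$ uniformly on $\|M\|^2\le1-\zeta/2$. On that set $G$ has a fixed modulus of continuity, up to $o(1)$. Given a sequence as in the lemma, we can therefore make $\mathcal C^u(M(0))$ as close to $M(u)$ as we wish, for all $u\le T$, by taking $\xi'$ small.

Start a new run on the one-way network from independent spins with means $M(0)$. At all but $o_N(1)N$ nodes, the in-neighborhood of depth $T$ is a tree. At such a node the spins at times $0,\dots,T$ depend on disjoint initial spins and noise variables. They are therefore independent, with means $\mathcal C^u(M(0))_i$. Most pairs of nodes have disjoint neighborhoods, so the overlaps of the new run at times $u\ne v$ concentrate arbitrarily near $Q(u,v)=\langle M(u),M(v)\rangle$.

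Choose $\theta>0$ with $f(q+\theta)+\theta\le q-\theta$ for all $q\in[q_0,1-\zeta]$. For distinct $u,v<T$, put
$$\widehat M=\frac{1-\xi_1}{|\mathcal U|}\sum_{t\in\mathcal U}\omega_t,\qquad F=\frac{1+\omega_0\widehat M}2\,\exp\big[\theta(\omega_{u+1}\omega_{v+1}-f(q_{uv}))\big],$$
and let $Z=\sum_XP(X)\prod_iF_i$ on the one-way network. The first factor of $F$ sums to one over $\omega_0$. Lemma 2 and (4) thus give, w.h.p.,
$$N^{-1}\ln Z\le\theta^2/2+o(1).$$
This holds simultaneously for all $\mathcal U,u,v$, and $Z$ does not otherwise depend on the sequence.

For a lower bound, write $Z$ as at least an expectation over the new run and apply Jensen's inequality. At a tree-like node $\widehat M_i$ is independent of the initial spin. The first factor then costs the relative entropy between signs of means $M_i(0)$ and $\widehat M_i$, which is at most $(M_i(0)-\widehat M_i)^2/\xi_1$. By property 3 and independence in time, this averages to $O(\xi_1)$. The other nodes contribute $o_N(1)$. Hence, for small $\xi'$,
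$$N^{-1}\ln Z\ge\theta\big[Q(u+1,v+1)-f(Q(u,v))\big]-\theta^2/8-O(\xi_1).$$

Take $\xi_1$ small compared with $\theta^2$. The two bounds give $Q(u+1,v+1)\le f(Q(u,v))+\theta$. With $q=\|M(0)\|^2$ we have $Q(0,r)\le q+\theta$, so by induction $Q(j,r+j)\le q-\theta$. But $j$ and $r+j$ lie in $\mathcal U$, so $Q(j,r+j)\ge q-2\xi_1$. This is a contradiction. ∎

*Proof of Lemma 7.* Suppose it fails. Take the constants in Lemmas A1 and A2 from a countable set. For each $n$ we can then find a network and a window of length $n$ with three properties. The window has no $\zeta$-return, its average $e_n$ has $\|e_n\|^2>\xi$, and it obeys the first $n$ instances of both lemmas.

Move the origin of time to the minimum of the partial sums of $\langle\sigma(t),e_n\rangle-\xi/2$. At least $\xi n/2$ steps remain, and all forward averages of $\langle\sigma(t),e_n\rangle$ are at least $\xi/2$. Along a subsequence all inner products converge. We obtain a vector $e$ and unit vectors $\sigma(0),\sigma(1),\dots$ in a separable Hilbert space, with $\langle\sigma(t),\sigma(s)\rangle\le1-2\zeta$ for $t\ne s$.

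The unit ball is weakly compact. The empirical measures of the shifted sequences therefore have a shift-invariant limit point. It is carried by sequences of weak limits $m(u)=\lim_a\sigma(r_a+u)$ with $r_a\to\infty$, and under it $\langle m(0),e\rangle$ has mean at least $\xi/2$. All these sequences satisfy $\|m(u)\|^2\le1-2\zeta$.

Norm balls are measurable, and countably many of any given radius cover the space. Poincaré recurrence therefore gives such a sequence with $m(0)\ne0$ in which every finite initial block recurs in norm, infinitely often and to any precision.

Put $q_0=\|m(0)\|^2/2$ and take $\xi_1$ from Lemma A2. Choose a return time $r$ of $m(0)$, then a return time $j$ of the pair $(m(0),m(r))$, then enough further returns. This gives a $T$ for which $m$ has property 3 with $\xi_1/2$ in place of $\xi_1$ as the return distance. Take the corresponding $\xi'$, and take $p$ large.

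By weak convergence we can select $r_1,\dots,r_p$ with
$$\big|\langle\sigma(r_a+u),\sigma(r_{a'}+v)\rangle-\langle m(u),m(v)\rangle\big|<1/p\qquad(a\ne a',\ u,v\le T).$$
These strict inequalities also hold in the finite systems for large $n$ in the subsequence. There, the averages $M(u)=p^{-1}\sum_a\sigma(r_a+u)$ have the inner products of $m$ up to $O(1/p)$, so they have properties 1 and 3. Lemma A1 gives property 2. This contradicts Lemma A2. ∎

## Appendix B: Existence of gapped configurations

We prove Lemma 8 by a weighted second moment [17], followed by concentration as in [18].

**Weights.** For a configuration $x$, give the link $j\to i$ the mark $u=s_{ji}x_ix_j$. Let $A_i$ and $B_i$ be the sums of the one-way and reciprocal marks into $i$, so that $K_i=A_i+B_i$. Let $d_i$ be the number of one-way inputs. Call $i$ *regular* if
$$|d_i-(1-\epsilon)c|\le c^{2/3},\qquad|B_i|\le\epsilon^{1/3}\sqrt c .$$
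At a regular node put $w_i=1[K_i\ge k]/p_i$, where by the Berry–Esseen theorem
$$p_i=P(K_i\ge k\mid B_i,d_i)=\Phi\Big(\frac{B_i-k}{\sqrt{d_i}}\Big)+O(c^{-1/2})=\frac12+o(1).$$
At other nodes put $w_i=1$. With $\lambda=2\sqrt{2/\pi}$ and $\rho=\lambda/\sqrt c$, define
$$W_x=\prod_{\text{reciprocal links}}(1+\rho u)\ \prod_iw_i .$$

Then $EW_x=1$, so $W_x$ is the density of a tilted law. Under that law $B_i$ has mean $\lambda\epsilon\sqrt c$ and variance $\epsilon c$. By Bernstein's inequality, a node is irregular with probability $o(\epsilon^{10})$. A regular node has $K_i\le3k$ with probability $O(k/\sqrt c)=O(\epsilon)$.

Terms belonging to different nodes have covariance $O(1/N)$, so the law of large numbers applies. Using $\ln\Phi(z)=-\ln2+\sqrt{2/\pi}\,z-z^2/\pi+O(|z|^3)$, we find that $N^{-1}\ln W_x$ converges in tilted probability to
$$\frac{\epsilon\lambda^2}4+\ln2-\sqrt{\frac2\pi}\Big(\lambda\epsilon-\frac k{\sqrt c}\Big)+\frac\epsilon\pi+o(\epsilon)+O(c^{-1/2}).$$
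The explicit terms equal $\ln2-\epsilon/\pi+2k/\sqrt{2\pi c}$, which is at most $\ln2-2\Sigma$.

Let $\mathcal G_x$ be the event that $0<W_x\le2^Ne^{-\Sigma N}$, that at most $\epsilon^{10}N$ nodes are irregular, and that at most $C'\epsilon N/2$ nodes have $K_i\le3k$. Its tilted probability tends to one. Hence $Z=2^{-N}\sum_xW_x1_{\mathcal G_x}$ has $EZ\to1$.

**Second moment.** Split the pairs $x,x'$ according to $\delta=(1-|q|)/2$, where $q=\langle x,x'\rangle$. Note that $W_{-x}=W_x$. Let $A_1,\delta_1$ be the constants of Lemma 4 for $L=1$.

If $\delta<A_1\epsilon^2$, use $W_{x'}\le2^Ne^{-\Sigma N}$. These pairs contribute at most $e^{N(o(\epsilon)-\Sigma)}\to0$ to $EZ^2$.

If $A_1\epsilon^2\le\delta\le\delta_1$, use $W_xW_{x'}\le4^N$. On $\mathcal G_x\cap\mathcal G_{x'}$, one of the pairs $(x,\pm x')$ is counted by Lemma 4. This contribution also tends to zero.

If $\delta>\delta_1$, drop the indicators. Let $R_i=\prod(1+\rho u)$ over the reciprocal links at $i$, and use primes for quantities built from $x'$. Then $W_xW_{x'}=\prod_i(R_iR_i')^{1/2}w_iw_i'$. The two marks $u,u'$ of a link into $i$ are uniform signs with correlation $z_i=x_ix_i'q+O(1/N)$. Inequality (2) and Jensen's inequality give
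$$EW_xW_{x'}\le\prod_i\Gamma(z_i)^{1/2},\qquad\Gamma(z)=E\Big[RR'\big(E[ww'\mid\text{reciprocal links},d]\big)^2\Big].$$

Write the square using two independent copies of the one-way marks. Then $\Gamma(z)=E[\Psi(u)\Psi(u')]$ with $\Psi=Rw^{(1)}w^{(2)}$. Given the degrees, $\Psi$ is a function on a Boolean cube with mean one. Its Fourier expansion shows that
$$\Gamma(z)=1+\sum_{r\ge1}\Gamma_rz^r,\qquad\Gamma_r\ge0,\qquad\Gamma(1)=E\Psi^2\le81e^{\epsilon\lambda^2}.$$
Thus $\Gamma$ is uniformly bounded in the unit disc.

As $\epsilon\to0$, we have $R\to1$ and $w-2\cdot1[A>0]\to0$ in mean square. Hence $\Gamma(z)\to(1+f(z))^2$ for real $z$. By Vitali's theorem the derivatives converge too, uniformly on compact subsets of the disc.

Let $I(q)$ be the relative entropy of a sign of mean $q$ with respect to a uniform sign. Pairs of overlap $q$ contribute at most a constant times $e^{N\psi(q)}$, where
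$$\psi(q)=-I(q)+\frac12\sum_{\tau=\pm1}\frac{1+\tau q}2\ln\Gamma(\tau q).$$
On $|q|\le1-2\delta_1$, the function $\psi$ converges in $C^2$ to minus the relative entropy between signs of means $q$ and $f(q)$. This limit is negative for $q\ne0$, and its second derivative at zero is $-(1-2/\pi)^2$. Since $\psi$ is even and $\psi(0)=0$ exactly, $\psi\le0$ on this range for small $\epsilon$. Altogether, $EZ^2=O(N)$.

**Concentration.** By the Paley–Zygmund inequality, $Z\ge1/2$ with probability at least of order $1/N$. On that event at least $\frac12e^{\Sigma N}$ configurations satisfy $\mathcal G_x$. We may also require all degrees to be at most $\ln N$, since this fails with superpolynomially small probability.

The network consists of $N$ independent blocks. Block $i$ holds the one-way links into $i$ and the reciprocal links from $i$ to nodes of smaller index. Apply McDiarmid's inequality to the number of blocks that must be changed to reach the above event. W.h.p. this number is at most $N^{2/3}$. Such a change alters the inputs of $O(N^{2/3}\ln N)$ nodes. It therefore alters only that many margins, for all $x$ at once. This proves Lemma 8. ∎
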